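\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,tikz-cd,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\D}{\mathrm{D}}
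\newcommand{\dq}{/\!\!/}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Nat}{Nat}

\title{Hermitian excess intersection theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the excess intersection formula for derived Artin stacks from K-theory to Grothendieck--Witt theory, and to every additive invariant of Poincar\'e $\infty$-categories.
For an arbitrary commutative square of quasi-smooth closed immersions, we prove a formula with a residual term in odd excess dimension, and show that it has no analogue in any even excess dimension.
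\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a commutative square of derived Artin stacks
\begin{equation}\label{eq:square}
\begin{tikzcd}
\sX' \ar{r}{f'}\ar[swap]{d}{p} & \sY' \ar{d}{q}\\
\sX \ar[swap]{r}{f} & \sY
\end{tikzcd}
\end{equation}
in which $f$ and $f'$ are proper, representable and quasi-smooth.
Put $\sW=\sX\times_\sY\sY'$, and assume that $j:\sX'\to\sW$ is a closed immersion.
Every commutative square in which $f$ and $f'$ are quasi-smooth closed immersions is of this kind.
The \emph{excess complex}
\[
\Delta=\sL_{\sX'/\sW}[-2]=\Fib\big(p^*\sL_{\sX/\sY}[-1]\to\sL_{\sX'/\sY'}[-1]\big)
\]
is perfect of Tor-amplitude $[-1,0]$, and its rank $d$ is the \emph{excess dimension}.
Following Khan \cite{Khan}, we say that \eqref{eq:square} is an \emph{excess intersection square} when:
\begin{enumerate}[label=(\roman*)]
\item $j$ is an isomorphism on classical truncations;
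\item $\pi_{-1}(\Delta)=0$, that is, $\Delta$ is locally free.
\end{enumerate}
For closed immersions $f$ and $f'$ satisfying (i) and (ii), Khan proved the formula $q^*f_*\simeq f'_*(p^*(-)\cup e(\Delta))$ in algebraic K-theory.
We refine this formula to hermitian K-theory, and determine what becomes of the refinement without (i) and (ii).

Let $\E$ be a spectrum-valued additive invariant of Poincar\'e $\infty$-categories \cite{CDH2}.
Examples are Grothendieck--Witt theory, L-theory, and the K-theory of the underlying stable $\infty$-category.
For an invertible complex $\sM$ on $\sY$, write $\E(\sY,\sM)$ for the value of $\E$ on $\Perf(\sY)$ with its structure of $\sM$-valued symmetric forms.
Quadratic forms may be used instead, and $2$ need not be invertible.
Coherent duality gives a direct image $f_*:\E(\sX,\omega_f\otimes f^*\sM)\to\E(\sY,\sM)$.
If $\Delta$ is locally free, its \emph{Euler class} $e(\Delta)$ is the complex $\Sym^*(\Delta[1])$, with the form given by multiplication into $\Sym^d(\Delta[1])=\det(\Delta)[d]$.

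\begin{thm}\label{thm:excess}
If \eqref{eq:square} is an excess intersection square, then there are a canonical isomorphism $\omega_{f'}\simeq p^*\omega_f\otimes\det(\Delta)[d]$ and a canonical homotopy
\[
q^*f_*(-)\simeq f'_*\big(p^*(-)\cup e(\Delta)\big)
\]
of maps $\E(\sX,\omega_f\otimes f^*\sM)\to\E(\sY',q^*\sM)$.
\end{thm}

The statement of \cite{Khan} is the case of closed immersions and $\E=\K$.
Quotient stacks give an equivariant formula, and the self-intersection and blow-up squares give hermitian forms of the self-intersection and key formulas.
Condition (ii) follows from (i) when $\sX'$ is classical, so we obtain:

\begin{cor}
The formula of Theorem~\ref{thm:excess} holds for every cartesian square of classical Artin stacks in which $f$ and $f'$ are proper representable local complete intersection morphisms.
\end{cor}

For the K-theory of schemes the formula is due to Thomason \cite{Thomason}.
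Hermitian versions for schemes, with $2$ invertible and under regularity hypotheses, were proved by Fasel \cite{Fasel} and Huang--Xie \cite{HX}.
D\'eglise--Jin--Khan \cite{DJK} treat $\bA^1$-invariant theories.
Tang \cite{Tang} constructs Gysin maps for closed immersions in non-$\bA^1$-invariant motivic spectra which are natural in excess intersection squares; for the Grothendieck--Witt theory of derived schemes in that framework, see \cite{HL}.
Theorem~\ref{thm:excess} applies to stacks, and asks for no descent or homotopy invariance from $\E$.

All these results assume (i) and (ii).
To remove both, define the \emph{residual stack} as the derived blow-up $\sR=\Bl_{\sX'}(\sW)$ of \cite{Hekking,HKR}, with its projections $r:\sR\to\sX$ and $\rho:\sR\to\sY'$.
The morphism $\rho$ is proper and quasi-smooth, and $\sR$ is empty exactly for excess intersection squares (Lemma~\ref{lem:adic}).
For an exact functor $\Lambda$, let $\hyp(\Lambda)$ denote the map on $\E$ which forgets the form, applies $\Lambda$, and takes the hyperbolic form.

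\begin{thm}\label{thm:residual}
Consider any square \eqref{eq:square} of constant excess dimension $d$.
Then $\omega_\rho\simeq r^*\omega_f\otimes\sO_\sR(d+1)$.
If $d=2k-1$ is odd, there is a canonical homotopy
\[
q^*f_*(-)\simeq f'_*\hyp\Big(p^*(-)\otimes\bigoplus_{0\le i<k}\Sym^i(\Delta[1])\Big)+\rho_*\big(r^*(-)\cup\sO_\sR(k)\big)
\]
of maps $\E(\sX,\omega_f\otimes f^*\sM)\to\E(\sY',q^*\sM)$, where $\sO_\sR(k)$ carries its tautological form with values in $\sO_\sR(d+1)$.
\end{thm}

In L-theory the first term vanishes, so that the whole intersection is computed on the residual stack.
For even $d$ we prove a formula in which the contributions of $\sX'$ and $\sR$ are glued along the exceptional divisor (Theorem~\ref{thm:general}).
They cannot be separated:

\begin{thm}\label{thm:even}
Let $d$ be an even integer and $\kappa$ a field of characteristic different from $2$.
There are a square \eqref{eq:square} of smooth $\kappa$-varieties of excess dimension $d$, with $f$ and $f'$ closed immersions, and an invertible complex $\sM$, with the following property.
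As maps into the Witt group $\mathrm{L}_0(\sY',q^*\sM)$, both $f'_*$ and $\rho_*$ are zero, but $q^*f_*$ is not.
\end{thm}

Thus a hermitian formula of the shape $q^*f_*=f'_*(\cdots)+\rho_*(\cdots)$ holds for all squares of excess dimension $d$ if and only if $d$ is odd.

No parity condition appears in Fulton's residual intersection formula in Chow groups \cite[Sect.~9.2]{Fulton}, or in its K-theoretic counterpart.
The latter is due to Zhao \cite{Zhao}, who compares $\sO_\sW$ with the direct images of the $\sO_\sR(k)$ for quasi-smooth stacks in characteristic zero.
Our formula for $\omega_\rho$ is the version for dualizing complexes of the discrepancy formula conjectured there.
On the hermitian side, the closest result is the formula of Bachmann--Wickelgren \cite{BW} for Witt-valued Euler numbers of almost complete intersections, which corresponds to $d=1$ and rests on the duality theory of Eisenbud--Ulrich \cite{EU}.
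The role of parity for Witt groups of blow-ups is familiar from \cite{BC}.

Taking $\sX'=\sY'=\sX$ and $q=f$, we have $\Delta[1]=\sL_{\sX/\sY}$, and Theorem~\ref{thm:residual} becomes:

\begin{cor}[Double points]
Let $f:\sX\to\sY$ be proper, representable and quasi-smooth, of relative virtual dimension $1-2k$.
Let $\sR$ be the derived blow-up of $\sX\times_\sY\sX$ along the diagonal.
Then
\[
f^*f_*(-)\simeq\hyp\Big((-)\otimes\bigoplus_{0\le i<k}\Sym^i(\sL_{\sX/\sY})\Big)+\rho_*\big(r^*(-)\cup\sO_\sR(k)\big).
\]
\end{cor}

For many non-reduced intersections, the residual term and the parity condition can both be avoided by giving weights to the normal directions.
A \emph{weighted square} is a square of closed immersions with compatible weightings of $f$ and $f'$ (Definition~\ref{defn:weighted}).
For classical stacks, an example is a pair of regular weighted centres $I_\bullet$ and $I'_\bullet$ in the sense of \cite{QR}, with $q^{-1}(I_k)\subseteq I'_k$ for all $k$.
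A weighted square induces a morphism $N'\to N\times_\sX\sX'$ of weighted normal cones.
Let $G$ be the graded algebra of functions on its derived fibre over the zero section.

\begin{thm}[Multiplicities]\label{thm:weighted}
Consider a weighted square such that $j$ is surjective and $N'\to N\times_\sX\sX'$ is finite.
Let $\delta$ be the sum of the weights of $f$ minus the sum of the weights of $f'$.
Then $G$ is perfect, $G_\delta$ is invertible, multiplication into $G_\delta$ is a nondegenerate symmetric form on $G$, and $\omega_{f'}\simeq p^*\omega_f\otimes G_\delta$.
There is a canonical homotopy
\[
q^*f_*(-)\simeq f'_*\big(p^*(-)\cup G\big)
\]
of maps $\E(\sX,\omega_f\otimes f^*\sM)\to\E(\sY',q^*\sM)$.
\end{thm}

\begin{cor}[Weighted blow-ups]\label{cor:key}
This formula holds when $q$ is the weighted blow-up of an Artin stack in a regular weighted centre $\sX$, and $\sX'$ is the exceptional divisor.
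\end{cor}

Theorem~\ref{thm:weighted} appears to be new already for $\E=\K$.
For $\K_0$ of smooth stacks with the resolution property, a key formula for weighted blow-ups is part of the main theorem of \cite{ACLP}.

When $f$ and $f'$ are closed immersions, our formulas also hold for the genuine Poincar\'e structures which lie between the quadratic and symmetric ones (Theorem~\ref{thm:genuine}).
We do not treat genuine structures for other proper morphisms.

Like \cite{Zhao}, the proof starts from the extended Rees algebra of $j$, viewed as a filtration of $\sO_\sW$.
The main step is a duality theorem for this filtration (Proposition~\ref{prop:duality}).
It shows that the term halfway down the filtration is a Lagrangian correspondence out of $\sO_\sW$.
For a Koszul complex with zero differential, this is the usual sublagrangian reduction to the middle exterior power.

\section{Hermitian functors}
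\label{sec:hermitian}

Rings are simplicial commutative rings, functors are derived, and complexes are graded homologically.
We write $\hom$ for mapping spectra and $S\dq(x_1,\dots,x_m)$ for derived quotients.
Our references for Poincar\'e $\infty$-categories are \cite{CDH1,CDH2}.

An invertible complex $\sM$ on a derived Artin stack, with the trivial action of $C_2$, defines the symmetric and quadratic Poincar\'e structures
\[
\Psi^{s}_\sM(\sF)=\hom(\sF\otimes\sF,\sM)^{hC_2},\qquad
\Psi^{q}_\sM(\sF)=\hom(\sF\otimes\sF,\sM)_{hC_2}
\]
on perfect complexes.
Both have the duality $\D\sF=\sF^\vee\otimes\sM$.
Until Section~\ref{sec:genuine} we work with either one.

A \emph{hermitian functor} $(\sC,\Psi)\to(\sC',\Psi')$ is an exact functor $\Phi$ with a natural transformation $\Psi\to\Psi'\circ\Phi$.
It is \emph{Poincar\'e} if the induced map $\Phi\D\to\D\Phi$ is invertible.
We write $\overline\Phi$ for $\Phi$ with the negative hermitian structure.
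A \emph{Lagrangian} in a Poincar\'e functor $\Phi$ is a map of exact functors $\Lambda\to\Phi$, with a null-homotopy of the induced hermitian structure on $\Lambda$, such that $\Lambda\to\Phi\to\D\Lambda\D$ is exact.
A \emph{Lagrangian correspondence} $\Phi\leftarrow\Lambda\to\Phi'$ is a Lagrangian in $\overline\Phi\oplus\Phi'$.

Additivity of $\E$ means that $\E(0)=0$ and that $\E$ sends split Poincar\'e--Verdier squares to cartesian squares.
For an exact functor $\Lambda:\sC\to\sC'$, the map $\hyp(\Lambda)$ is the composite
\[
\E(\sC,\Psi)\to\E(\Hyp\sC)\xrightarrow{\Lambda}\E(\Hyp\sC')\to\E(\sC',\Psi').
\]
It is additive in exact triangles of functors, by Waldhausen additivity for $\E\circ\Hyp$.
We also use the following fact from \cite[Sect.~3.1]{CDH2}.
The functor $\Met(\sC',\Psi')\to\Hyp\sC'$ which records the Lagrangian becomes invertible under $\E$, and it identifies the two canonical maps to $\E(\sC',\Psi')$.
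A Lagrangian $\Lambda\to\Phi$ is a lift of $\Phi$ to $\Met(\sC',\Psi')$, so it determines a homotopy $\E(\Phi)\simeq\hyp(\Lambda)$.

\begin{lem}\label{lem:additivity}
A Lagrangian correspondence $\Phi\leftarrow\Lambda\to\Phi'$ determines a homotopy $\E(\Phi)\simeq\E(\Phi')+\hyp(\Phi/\Lambda)$.
\end{lem}

\begin{proof}
We have $\E(\overline\Phi)+\E(\Phi')\simeq\hyp(\Lambda)$.
The diagonal Lagrangian gives $\E(\overline\Phi)+\E(\Phi)\simeq\hyp(\Phi)$.
Subtract, and use the additivity of $\hyp$.
\end{proof}

A \emph{dualizing pair} for a morphism $f:\sX\to\sY$ is an invertible complex $\omega_f$ with a trace $f_*\omega_f\to\sO_\sY$ such that
\[
\hom(\sF,\omega_f|_{\sX_V})\to\hom(f_*\sF,\sO_V)
\]
is invertible for every affine $V$ smooth over $\sY$ and every $\sF\in\Qcoh(\sX_V)$.
By the Yoneda lemma it is unique if it exists.
Suppose $f$ is proper, representable and quasi-smooth, hence Gorenstein.
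Then $f_*$ preserves perfect complexes and satisfies the base change and projection formulas, and $f$ has a dualizing pair which is stable under arbitrary base change \cite[Thm.~6.1.3.2, Sects.~6.4.2 and 6.6]{SAG}.
For closed immersions this is the self-duality of the Koszul complex.

A pairing $\sF\otimes\sF'\to\omega_f\otimes f^*\sM$ induces a pairing
\[
f_*\sF\otimes f_*\sF'\to f_*(\sF\otimes\sF')\to f_*\omega_f\otimes\sM\to\sM .
\]
This is a $C_2$-equivariant transformation of bilinear functors, because $f_*$ is lax symmetric monoidal.
On homotopy fixed points or orbits, it makes $f_*$ a Poincar\'e functor (compare \cite{CHN}).
Inverse images, and tensor products with nondegenerate symmetric forms, are Poincar\'e in the same way.

Now consider the square \eqref{eq:square}, and let $g:\sW\to\sY'$ and $h:\sW\to\sX$ be the projections.
We have $\omega_g=h^*\omega_f$.

\begin{constr}\label{constr:kernel}
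For $\sK\in\Qcoh(\sW)$ put $\Phi_\sK(\sF)=g_*(h^*\sF\otimes\sK)$.
Call $\sK$ \emph{admissible} if $\Phi_\sK$ sends $\Perf(\sX)$ to $\Perf(\sY')$.
Admissible complexes form a stable subcategory.
It contains $\sO_\sW$, and $j_*P$ for every $P\in\Perf(\sX')$, since
\begin{equation}\label{eq:kernels}
\Phi_{\sO_\sW}\simeq q^*f_*,\qquad \Phi_{j_*P}\simeq f'_*(p^*(-)\otimes P).
\end{equation}
Pairings $\sK\otimes\sK'\to\sO_\sW$ and $\sF\otimes\sF'\to\omega_f\otimes f^*\sM$ together induce
\[
\Phi_\sK(\sF)\otimes\Phi_{\sK'}(\sF')\to g_*\big(h^*(\sF\otimes\sF')\otimes\sK\otimes\sK'\big)\to g_*\omega_g\otimes q^*\sM\to q^*\sM .
\]
For admissible $\sK$, this gives a map from the spectrum of symmetric forms $(\sK\otimes\sK)_{hC_2}\to\sO_\sW$ to the spectrum of hermitian structures on $\Phi_\sK$, natural in $\sK$.
\end{constr}

Call a pairing $\sK\otimes\sK'\to\sO_\sW$ \emph{perfect} if, for every smooth morphism $\Spec(O)\to\sW$, it identifies each of the modules $\sK(O)$ and $\sK'(O)$ with the $O$-linear dual of the other.
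The complexes themselves need not be perfect.
A \emph{Lagrangian} in a perfect symmetric form $\sK$ is a map $\sK_0\to\sK$, with a null-homotopy of the form on $\sK_0$, such that the induced pairing between $\sK_0$ and $\sK/\sK_0$ is perfect.
Lagrangian correspondences are defined as for functors.

\begin{lem}\label{lem:kernel}
Let $\sK\otimes\sK'\to\sO_\sW$ be perfect, with $\sK$ admissible.
Then $\Phi_{\sK'}\D\to\D\Phi_\sK$ is invertible, and $\sK'$ is admissible.
Consequently, on admissible complexes, Construction~\ref{constr:kernel} sends perfect symmetric forms to Poincar\'e functors and preserves Lagrangian correspondences.
\end{lem}

\begin{proof}
We may check this over an affine $V$ smooth over $\sY'$.
Descent along the smooth affine charts of $\sW_V$, followed by duality for $g$, gives
\begin{align*}
\Gamma(\sW_V,h^*\D\sF\otimes\sK')
&\simeq\hom_{\sW_V}(h^*\sF\otimes\sK,\omega_g\otimes g^*q^*\sM)\\
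&\simeq\hom_V(\Phi_\sK(\sF),q^*\sM).\qedhere
\end{align*}
\end{proof}

\section{Koszul filtrations}
\label{sec:filtrations}

Let $u$ be a variable of degree $-1$.
A \emph{filtration} on a derived Artin stack $\sW$ is a quasi-coherent $\bZ$-graded $\sO_\sW[u]$-algebra $A$ such that $\sO_\sW[u]\to A$ is invertible in degrees $\le0$.
Then $A[u^{-1}]=\sO_\sW[u^{\pm1}]$, and we identify each of its graded pieces with $\sO_\sW$.
The algebra $\gr A=A\dq(u)$ lives in degrees $\ge0$.
The closed substack $\Spec(\gr_0A)$ is the \emph{centre} of $A$, and we also regard $\gr A$ as an algebra on the centre.

\begin{defn}\label{defn:koszul}
Let $\delta$ be a locally constant integer-valued function on $\sW$.
A filtration $A$ is \emph{Koszul of index $\delta$} if every point of its centre has a smooth affine neighbourhood on which it has a presentation
\begin{equation}\label{eq:presentation}
\begin{aligned}
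A&=B\dq(\ell_1,\dots,\ell_n),\\
B&=S[u,T_1,\dots,T_m]\dq(u^{w_1}T_1-x_1,\dots,u^{w_m}T_m-x_m).
\end{aligned}
\end{equation}
Here $S$ is a ring, $x_l\in S$, $\deg T_l=w_l\ge1$, and the $\ell_i$ are homogeneous of positive degree.
We require $\delta=\alpha-\beta$, where $\alpha=\sum_i\deg\ell_i$ and $\beta=\sum_lw_l$.
\end{defn}

In such a presentation the centre is $\Spec(S\dq(x))$, and $\gr A=(S\dq(x))[T]\dq(\ell)$.
Hence each $\gr_iA$ is a perfect complex on the centre.
Away from the centre, $A=\sO_\sW[u^{\pm1}]$.

\begin{constr}
Let $A$ be Koszul, and let $U\subseteq\Spec(A)$ be the complement of the vanishing locus of $A_{>0}$.
In a presentation, $U$ is the complement of $\{T=0\}$.
Put $\sR=[U/\mathbf{G}_m]$, with projection $\pi:\sR\to\sW$ and tautological line bundle $\sO_\sR(1)$.
The \emph{exceptional divisor} $\sR_0$ is the derived zero locus of $u$.
Its complement maps isomorphically onto the complement of the centre.

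The morphism $U\to\sW$ is quasi-affine.
Therefore $\pi_*$ preserves colimits and satisfies the base change and projection formulas, and over an affine the $\sO_\sR(a)$ generate $\Qcoh(\sR)$.
\end{constr}

The first example is the \emph{adic filtration} $A_{\sZ/\sW}$ of a closed immersion $\sZ\to\sW$, that is, its extended Rees algebra.
We use the following properties from \cite[Thm.~A, Cor.~B and Sect.~3]{HKR}; see also \cite{Hekking}.
The relative spectrum of $A_{\sZ/\sW}$ is the Weil restriction of $\sZ$ along the zero section $\sW\to\sW\times\bA^1$, so its formation commutes with fibre products of arrows $(\sZ\to\sW)$.
Its associated graded is $\Sym^*(\sL_{\sZ/\sW}[-1])$, and the corresponding stack $\sR$ is the derived blow-up.
For the origin of $\bA^m$ it is $\bZ[u,T_1,\dots,T_m]$, with coordinates $x_l=uT_l$.

\begin{lem}\label{lem:adic}
Consider the square \eqref{eq:square}.
If $d$ is constant or $j$ is surjective, then $A_{\sX'/\sW}$ is Koszul of index $d$, with associated graded $\Sym^*(\Delta[1])$.
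In all cases, $\rho:\sR\to\sY'$ is proper, representable and quasi-smooth, and $\sR$ is empty if and only if \textup{(i)} and \textup{(ii)} hold.
\end{lem}

\begin{proof}
Working locally near a point of $\sX'$, we may assume that $\sY'$ and $\sW$ are affine, and choose a closed immersion of $\sW$ into an affine $P=\Spec(S)$ smooth over $\sY'$.
Both $\sW$ and $\sX'$ are quasi-smooth over $P$.
After shrinking $P$, they are the derived zero loci of $n$ and $m$ functions respectively \cite[2.3.8]{KR}, and $d=n-m$.
By base change from affine space, $A_{\sX'/P}$ is an algebra $B$ as in \eqref{eq:presentation} with all $w_l=1$.
Likewise $A_{\sW/\sW}=\sO_\sW[u]$ is the quotient of $A_{\sW/P}$ by $n$ elements of degree $1$.
The arrow $(\sX'\to\sW)$ is the fibre product of $(\sX'\to P)$ and $(\sW\to\sW)$ over $(\sW\to P)$.
Hence
\[
A_{\sX'/\sW}\simeq B\otimes_{A_{\sW/P}}\sO_\sW[u]\simeq B\dq(\ell_1,\dots,\ell_n),\qquad\deg\ell_i=1 .
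\]
This proves the first claim.
It also exhibits $\sR$ as the derived zero locus of $n$ sections of $\sO(1)$ on $\Bl_{\sX'}(P)$, which is proper and quasi-smooth over $P$ \cite[Thm.~4.1.5]{KR}.
So $\pi$ is proper and representable, and $\rho=g\pi$ is quasi-smooth.

The divisor $\sR_0=\bP(\Delta[1])$ is empty if and only if (ii) holds.
In that case the ideal $I$ of $\sX'_{\mathrm{cl}}$ in $\sW_{\mathrm{cl}}$ is finitely generated and satisfies $I=I^2$, so that $\sX'_{\mathrm{cl}}$ is open and closed.
Then (i) is equivalent to the surjectivity of $j$, that is, to the emptiness of $\sR\smallsetminus\sR_0$.
\end{proof}

\begin{defn}\label{defn:weighted}
A \emph{weighting} of a quasi-smooth closed immersion $\sX\to\sY$ is a filtration $A_\sY$ on $\sY$, with centre $\sX$, which is locally of the form $B$ in \eqref{eq:presentation}.
The $w_l$ are its \emph{weights}, and $N=\Spec(\gr A_\sY)$ is its \emph{weighted normal cone}.
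A \emph{weighted square} is a square \eqref{eq:square} with weightings $A_\sY$ of $f$ and $A_{\sY'}$ of $f'$, and a morphism of filtrations $q^*A_\sY\to A_{\sY'}$ inducing $j$ on centres.
\end{defn}

The weights are determined by the ranks of the $\gr_iA_\sY$, so they are locally constant on $\sX$.
A classical regular weighted centre is a weighting.
Indeed, let $I_b\subseteq\bZ[x]$ be the ideal spanned by the monomials of weighted degree $\ge b$, so that $B_b=S\otimes_{\bZ[x]}I_b$.
The module $\bZ[x]/I_b$ is an iterated extension of copies of $\bZ$.
If $x$ is a regular sequence in a discrete ring $S$, it follows that $B_b$ is the ideal $I_bS$.

There is a canonical map $A_\sY\to\sO_\sX[u]$, because $\gr_0$ is left adjoint to $S\mapsto S[u]$ on rings with a filtration.
To see the adjunction, note that $\gr_0$ preserves colimits, and check it on the generators $\bZ[u,T]$ with $\deg T\ge0$.
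In a presentation, this map is the quotient by the $T_l$.

\begin{lem}\label{lem:weighted}
Under the hypotheses of Theorem~\ref{thm:weighted}, the algebra
\[
A=A_{\sY'}\otimes_{q^*A_\sY}\sO_\sW[u]
\]
is a Koszul filtration on $\sW$ of index $\delta$, with centre $\sX'$, with $\gr A=G$, and with $\sR$ empty.
\end{lem}

\begin{proof}
We have $\gr A=\gr A_{\sY'}\otimes_{p^*\gr A_\sY}\sO_{\sX'}=G$.
This lives in degrees $\ge0$, and $G_0=\sO_{\sX'}$.
Since also $A[u^{-1}]=\sO_\sW[u^{\pm1}]$, the algebra $A$ is a filtration with centre $\sX'$.
Locally it is the quotient of $A_{\sY'}$ by the images of the variables of $A_\sY$, so it is Koszul of index $\delta$.
As $\pi_0G$ is a finite module over $\pi_0\sO_{\sX'}$, its elements of positive degree are nilpotent, and $\sR_0$ is empty.
Its complement is empty because $j$ is surjective.
\end{proof}

\section{Duality}
\label{sec:duality}

Let $A$ be a Koszul filtration of index $\delta$ on $\sW$, and put $G=\gr A$.
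The functions on $U$ form a graded $\mathbf{E}_\infty$-algebra $\overline A=\bigoplus_a\pi_*\sO_\sR(a)$ over $A$.
Define graded $A$-modules
\[
H=\Fib(A\to\overline A),\qquad Q=\Cofib(A\to A[u^{-1}]).
\]
Thus $Q_b=\sO_\sW/A_b$ vanishes for $b\le0$, and there are exact triangles
\begin{equation}\label{eq:Q}
G_b\to Q_{b+1}\to Q_b .
\end{equation}
Suppose $J\to A$ is a map of graded $A$-modules with $J_e=0$.
Then $J[u^{-1}]_e\to(J\otimes_AQ)_e$ is invertible.
For $a+b=e$ we therefore have a pairing
\begin{equation}\label{eq:pairing}
J_a\otimes Q_b\to(J\otimes_AQ)_e\simeq J[u^{-1}]_e\to A[u^{-1}]_e=\sO_\sW .
\end{equation}

\begin{prop}\label{prop:duality}
We have $H_a=0$ for $a>\delta$.
For $a+b=\delta+1$, the pairing $H_a\otimes Q_b\to\sO_\sW$ is perfect.
\end{prop}

For adic filtrations in characteristic zero, the first assertion is the vanishing theorem of \cite{Zhao}.

\begin{proof}
Both $H$ and $Q$ vanish away from the centre.
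Smooth morphisms lift Zariski-locally along closed immersions, so a presentation over a chart induces presentations locally on everything smooth over that chart.
By descent, we may therefore assume that $\sW=\Spec(O)$ and that $A$ is given by \eqref{eq:presentation}, and prove the claim on global sections.

For a graded $B$-module $M$, let $H(M)$ be its local cohomology along $(T_1,\dots,T_m)$, and let $Q(M)=\Cofib(M\to M[u^{-1}])$.
Each functor is the tensor product with a fixed $B$-module, and $H=H(A)$, $Q=Q(A)$.
Whenever $H(M)_e=0$ we have a map
\[
t_M:HQ(M)_e\simeq H(M[u^{-1}])_e\to M[u^{-1}]_e ,
\]
natural in such $M$.

\emph{Step 1: the case $A=B$, where $\delta=-\beta$.}
Suppose first that $S=\bZ[x_1,\dots,x_m]$, so that $B=\bZ[u,T]$ and $Q(B)_b=S/I_b$.
For $\mu\in\mathbf{N}^m$ put $|\mu|=\sum_lw_l\mu_l$.
Each graded piece of $H(B[u^{-1}])$ is $\Gamma[-m]$, where $\Gamma=\mathrm{H}^m_{(x)}(S)$ has the $\bZ$-basis $x^{-\mu-1}$.
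The module $H(B)[m]$ is discrete, with basis the elements $u^cT^{-\mu-1}$ of degree $-c-|\mu|-\beta$, for $c\ge0$.
So $H(B)_a[m]$ is the submodule of $\Gamma$ spanned by the $x^{-\mu-1}$ with $|\mu|\le-\beta-a$.
It vanishes for $a>-\beta$.
For $a+b=1-\beta$, it is the annihilator of $I_b$.

Up to a shift of degrees, $\Gamma$ is the graded $\bZ$-dual of $S$.
Since $S/I_b$ is finite free over $\bZ$, the complex $\hom_S(S/I_b,\Gamma)$ is discrete, and is this same annihilator.
The pairing is adjoint to a map
\[
H(B)_a\to\hom_S(S/I_b,\Gamma)[-m]\simeq\hom_S(S/I_b,S)
\]
which lifts the inclusion into $\Gamma[-m]$.
This map is therefore invertible.
Both $H(B)_a$ and $Q(B)_b$ are perfect $S$-modules, so the statement for general $S$ follows by base change along $\bZ[x]\to S$.

\emph{Step 2: perfect modules.}
Let $M$ be a perfect graded $B$-module with dual $M^\vee$.
For $a+b=1-\beta$, evaluation gives a pairing
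\[
H(M)_a\otimes_SQ(M^\vee)_b\to HQ(B)_{1-\beta}\xrightarrow{t_B}S .
\]
We claim that it is a perfect pairing of perfect $S$-modules.
This holds for all twists of $B$ by Step 1.
The modules for which it holds form a thick subcategory, so it holds in general.

\emph{Step 3: the general case.}
As a $B$-module, $A$ is the Koszul complex of $\ell_1,\dots,\ell_n$.
It is built from shifts of twists $B(-c)$ with $0\le c\le\alpha$.
So $H(A)_a=0$ for $a>\alpha-\beta=\delta$.

Let $\lambda:A\to B(-\alpha)[n]$ be the projection onto the top term.
By the self-duality of the Koszul complex, multiplication followed by $\lambda$ identifies $A$ with $A^\vee(-\alpha)[n]$.
Inverting $u$, we obtain $\lambda_0:O\to S[n]$, which identifies $O$ with $\hom_S(O,S[n])$.
Hence $\lambda_0$ induces an isomorphism
\begin{equation}\label{eq:frobenius}
\hom_O(K,O)\simeq\hom_S(K,S[n])
\end{equation}
for every $O$-module $K$.
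By naturality, $\lambda_0\circ t_A$ is the composite of $HQ(\lambda)$ with $t_{B(-\alpha)[n]}$.
So our pairing, followed by $\lambda_0$, is the shift by $[n]$ of the pairing of Step 2 for $M=A$.
By \eqref{eq:frobenius} it is perfect.
\end{proof}

The proof shows that, in a presentation, $H_a$, $Q_a$ and hence $A_a$ are perfect over $S$.
By \eqref{eq:frobenius} they are reflexive for the functor $(-)^*=\hom_O(-,O)$.

We need one more graded $\mathbf{E}_\infty$-algebra over $A$, namely
\[
\widetilde A=\overline A\times_{\overline A\otimes_AG}G,\qquad
\widetilde A_a=\pi_*\sO_\sR(a)\times_{\pi_*\sO_{\sR_0}(a)}G_a .
\]
The fibre of $A\to\widetilde A$ is the fibre of $H\to H\otimes_AG$.
This is the twist $H(1)$, mapping to $H$ by $u$.

\begin{cor}\label{cor:lagrangian}
Let $(C,e)$ be either $(\overline A,\delta+1)$ or $(\widetilde A,\delta)$.
Then $A_e\to C_e$ is invertible, so that there is a map $\tau:C_e\simeq A_e\to\sO_\sW$.
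For $a+b=e$ the pairing
\[
C_a\otimes C_b\to C_e\xrightarrow{\tau}\sO_\sW
\]
is perfect.
If $e=2k$, then $\sO_\sW\leftarrow A_k\to C_k$ is a Lagrangian correspondence of perfect symmetric forms.
\end{cor}

\begin{proof}
The fibre $J$ of $A\to C$ is $H$ or $H(1)$.
In both cases, Proposition~\ref{prop:duality} says that $J_e=0$ and that \eqref{eq:pairing} is perfect.

Put $M_a=\sO_\sW\oplus C_a$.
Pair $M_a$ with $M_b$ by the negative of the unit pairing on the first summands, and by the given pairing on the second.
The maps $A[u^{-1}]\leftarrow A\to C$ are maps of graded $\mathbf{E}_\infty$-algebras.
They therefore provide a null-homotopy of this pairing on $A_a\otimes A_b$.
When $a=b$, the pairings and the null-homotopy are $C_2$-equivariant.

It remains to check nondegeneracy, which we do in a presentation.
The null-homotopy gives a commutative square
\[
\begin{tikzcd}
A_a\ar{r}\ar{d}&C_a\ar{d}\\
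O\ar{r}&A_b^* .
\end{tikzcd}
\]
The induced map on horizontal fibres is a map $J_a\to Q_b^*$.
It consists of the map $J_a\to O$ together with a null-homotopy of $J_a\otimes A_b\to A_e\simeq C_e\to O$.
Since $J\to A\to C$ is an exact triangle of $A$-modules, this null-homotopy is the one obtained by factoring through $J_e=0$.
So the map is adjoint to \eqref{eq:pairing}, and the square is cartesian.
Equivalently, $M_a/A_a\to A_b^*$ is invertible.

Exchanging $a$ and $b$, and using the reflexivity of $A_a$, we find that $A_a\to(M_b/A_b)^*$ is invertible too.
These two maps are the outer terms of a morphism from the triangle $A_a\to M_a\to M_a/A_a$ to the triangle $(M_b/A_b)^*\to M_b^*\to A_b^*$.
Hence $M_a\to M_b^*$ is invertible, and so is its summand $C_a\to C_b^*$.
\end{proof}

We return to the square \eqref{eq:square}, and assume that $A$ has centre $\sX'$.
Put $r=h\pi$ and $\rho=g\pi$.

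\begin{cor}\label{cor:dualizing}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The complex $r^*\omega_f\otimes\sO_\sR(\delta+1)$, with the trace induced by $\tau:\overline A_{\delta+1}\to\sO_\sW$ and the trace of $g$, is a dualizing pair for $\rho$.
\item Suppose that $\sR$ is empty.
Then $G$ is perfect on $\sX'$, the complex $G_\delta$ is invertible, and multiplication into $G_\delta$ is a nondegenerate symmetric form on $G$.
The complex $p^*\omega_f\otimes G_\delta$, with the trace induced by $\tau:G_\delta\to\sO_\sW$ and the trace of $g$, is a dualizing pair for $f'$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Over a smooth affine chart $\Spec(O)$ of $\sW$, consider the map
\[
\hom(\sF,\sO_\sR(\delta+1))\to\hom_O(\pi_*\sF,O)
\]
induced by $\tau$.
By Corollary~\ref{cor:lagrangian} it is invertible for the generators $\sF=\sO_\sR(a)$.
Both sides send colimits to limits, so it is invertible for all $\sF$.
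Now tensor with $\omega_g$, take the limit over the charts, and apply duality for $g$.

(b) Here $\overline A=0$, so $A=H$ and $\widetilde A=G$.
Thus $G$ lives in degrees $[0,\delta]$ and is perfect.
Corollary~\ref{cor:lagrangian} for $(a,b)=(\delta,0)$ says that, on each chart, the map $G_\delta\to\hom_O(G_0,O)$ adjoint to $\tau$ is invertible.
In a presentation, \eqref{eq:frobenius} gives
\begin{equation}\label{eq:top}
\hom_O(G_0,O)\simeq\hom_S(S\dq(x),S[n])\simeq G_0[n-m].
\end{equation}
So $G_\delta$ is invertible, and $\hom_{G_0}(\sF,G_\delta)\simeq\hom_O(\sF,O)$ for every $G_0$-module $\sF$.
Taking $\sF=G_b$ and applying Corollary~\ref{cor:lagrangian} again gives nondegeneracy.
The last claim follows as in (a).
\end{proof}

\begin{rem}
For a cartesian square of regular closed immersions of classical stacks, the isomorphism in (b) is the expected one.
In that case $G_i=\pi_i(\sO_\sW)[i]$, and $\tau$ is the inclusion of the top Tor sheaf.
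Locally $\sO_\sW$ is the Koszul complex of a sequence $(0,\dots,0,x_1,\dots,x_m)$, and the Koszul traces are the projections onto the top terms.
So the isomorphism is the one given by exterior multiplication in the exact sequence of conormal sheaves.
\end{rem}

\section{Proof of the formulas}
\label{sec:proof}

All three formulas of the introduction come from the following one, which has no parity hypothesis.

\begin{thm}\label{thm:general}
Consider a square \eqref{eq:square} and a Koszul filtration $A$ of index $\delta$ on $\sW$ with centre $\sX'$.
Put $k=\lceil\delta/2\rceil$ and $G_{<k}=\bigoplus_{0\le i<k}G_i$, and let
\[
\sK=\begin{cases}
\pi_*\sO_\sR(k)&\text{where $\delta$ is odd,}\\
\pi_*\sO_\sR(k)\times_{\pi_*\sO_{\sR_0}(k)}j_*G_k&\text{where $\delta$ is even,}
\end{cases}
\]
with the form of Corollary~\ref{cor:lagrangian}.
Then $\Phi_\sK$ is a Poincar\'e functor, and there is a canonical homotopy
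\[
q^*f_*(-)\simeq f'_*\hyp\big(p^*(-)\otimes G_{<k}\big)+\E(\Phi_\sK)
\]
of maps $\E(\sX,\omega_f\otimes f^*\sM)\to\E(\sY',q^*\sM)$.
\end{thm}

\begin{proof}
If $\delta$ is not constant, all kernels are formed separately on the open and closed loci where it is constant.
Only finitely many of these lie over any affine chart of $\sY'$, since $g$ is quasi-compact.

The $Q_b$ are admissible by \eqref{eq:kernels} and \eqref{eq:Q}.
So are the $H_a$, by Proposition~\ref{prop:duality} and Lemma~\ref{lem:kernel}.
Hence $A_k$ and $\sK$ are admissible.
Corollary~\ref{cor:lagrangian} and Lemma~\ref{lem:kernel} now give a Lagrangian correspondence of Poincar\'e functors
\[
\Phi_{\sO_\sW}\leftarrow\Phi_{A_k}\to\Phi_\sK .
\]
The base change isomorphism $q^*f_*\simeq g_*h^*$ is symmetric monoidal and respects the traces.
So the left-hand term is $q^*f_*$ as a Poincar\'e functor, and Lemma~\ref{lem:additivity} gives
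\[
q^*f_*\simeq\E(\Phi_\sK)+\hyp(\Phi_{Q_k}).
\]
The sum of the triangles \eqref{eq:Q} is an exact triangle
\[
j_*G_{<k}\to\bigoplus_{0<b\le k}Q_b\to\bigoplus_{0<b<k}Q_b .
\]
It gives $\hyp(\Phi_{Q_k})\simeq\hyp(\Phi_{j_*G_{<k}})$.
By \eqref{eq:kernels}, and because $f'_*$ is Poincar\'e, this is $f'_*\hyp(p^*(-)\otimes G_{<k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
Take the adic filtration of Lemma~\ref{lem:adic}.
The formula for $\omega_\rho$ is Corollary~\ref{cor:dualizing}(a).
For odd $d$, the projection formula identifies $\Phi_\sK$ with $\rho_*(r^*(-)\otimes\sO_\sR(k))$.
This respects the hermitian structures, because the projection isomorphism is symmetric monoidal and the trace of $\rho$ is induced by $\tau$.
Now apply Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:excess} and \ref{thm:weighted}]
Take the filtration of Lemma~\ref{lem:adic} or Lemma~\ref{lem:weighted}, respectively.
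In both cases $\sR$ is empty, so Corollary~\ref{cor:dualizing}(b) gives the assertions about $G$ and $\omega_{f'}$.
In the first case the form $G$ is $e(\Delta)$.

Give $j_*G$ the form obtained by composing with $\tau$.
As above, $\Phi_{j_*G}$ is the Poincar\'e functor $f'_*(p^*(-)\otimes G)$.
The kernel $\sK$ is $0$ where $\delta$ is odd, and $j_*G_k$ where $\delta$ is even.
The form on $G$ pairs $G_i$ only with $G_{\delta-i}$, and does so perfectly.
Therefore
\[
j_*G\leftarrow j_*G_{\ge k}\to\sK
\]
is a Lagrangian correspondence, and Lemma~\ref{lem:additivity} gives
\[
f'_*(p^*(-)\cup G)\simeq\E(\Phi_\sK)+f'_*\hyp\big(p^*(-)\otimes G_{<k}\big).
\]
By Theorem~\ref{thm:general}, the right-hand side is $q^*f_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:key}]
Give the exceptional divisor the weight $1$, and let $t$ be a local equation for it.
Local equations $x_l$ of $\sX$, of weights $w_l$, pull back to $s_lt^{w_l}$, where the $s_l$ generate the unit ideal.
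So the square is weighted and $j$ is surjective.
The morphism of cones is given by $T_l\mapsto s_lT^{w_l}$, and is finite because locally some $s_l$ is a unit.
\end{proof}

\section{Genuine structures}
\label{sec:genuine}

Let $S$ be a ring, $M$ an invertible $S$-module, and $c$ an integer.
The \emph{genuine} Poincar\'e structure $\Psi^{\ge c}_M$ on $\Perf(S)$ is the fibre of
\[
\Psi^s_M\to\hom_S(-,\tau_{<c}M^{tC_2}).
\]
It has the same bilinear part as $\Psi^s_M$, and its linear part is $\hom_S(-,\tau_{\ge c}M^{tC_2})$ \cite[Sect.~3.2]{CDH1}.
On a derived Artin stack, we define it as the limit over all affines mapping to the stack.

\begin{lem}\label{lem:lift}
Let $\Phi:\Perf(S)\to\Perf(S')$ be an exact functor with $\Phi(S)$ connective, and let $M'$ be an invertible $S'$-module.
Then the map of spaces
\[
\Nat(\Psi^{\ge c}_M,\Psi^{\ge c}_{M'}\circ\Phi)\to\Nat(\Psi^{\ge c}_M,\Psi^{s}_{M'}\circ\Phi)
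\]
is invertible.
In particular, a hermitian structure on $\Phi$ for the symmetric structures lifts uniquely to the genuine ones.
\end{lem}

\begin{proof}
It suffices to show that the space of maps from $\Psi^{\ge c}_M$ to the exact functor $\hom_{S'}(\Phi(-),\tau_{<c}M'^{\,tC_2})$ is contractible.
Such maps factor uniquely through the linear part.
So this is the space of $S$-linear maps
\[
\tau_{\ge c}M^{tC_2}\to\hom_{S'}(\Phi(S),\tau_{<c}M'^{\,tC_2}).
\]
The source is $c$-connective and the target is $(c-1)$-truncated.
\end{proof}

Let $f$ be a quasi-smooth closed immersion.
The affines $\sX_V$, for affine $V\to\sY$, are cofinal among the affines over $\sX$.
So $f_*$ is the limit of a map of diagrams $\Perf(\sX_V)\to\Perf(V)$.
The space of lifts of its hermitian structure is a limit, over the arrows $V'\to V$, of the spaces of lifts for the functors $\Perf(\sX_V)\to\Perf(V')$.
These are contractible by Lemma~\ref{lem:lift}.
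This defines $f_*$ for genuine structures.
The same argument defines the cup product with a symmetric form on a connective perfect complex.
It also defines the hermitian functor $\Phi_\sK$ for any connective admissible $\sK$ with a symmetric form, naturally in $\sK$ and in the form.

\begin{thm}\label{thm:genuine}
If $f$ and $f'$ are closed immersions, then Theorems~\ref{thm:excess}, \ref{thm:residual} and \ref{thm:weighted} hold for the structures $\Psi^{\ge c}$, for every $c$.
The residual term is understood as $\Phi_\sK$, for the connective kernel $\sK=\pi_*\sO_\sR(k)$.
\end{thm}

\begin{proof}
We claim that every kernel occurring in the Lagrangian correspondences of Section~\ref{sec:proof} is connective.
This is clear for $\sO_\sW$, for $A_k$, and for the summands of $j_*G$.
It remains to treat $\sK=\Cofib(H_k\to A_k)$ in Theorem~\ref{thm:residual}.
By Proposition~\ref{prop:duality} and \eqref{eq:top}, the complex $H_k$ is locally an iterated extension of the $G_i^\vee[d]$ with $0\le i<k$.
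These are connective, since $G_i=\Sym^i(\Delta[1])$ has Tor-amplitude $[0,i]$ and $i\le d$.

By the uniqueness in Lemma~\ref{lem:lift}, the hermitian structures, the null-homotopies defining the correspondences, and the identifications of composite functors all lift to the genuine structures.
Nondegeneracy depends only on the bilinear parts.
So the proofs of Section~\ref{sec:proof} apply unchanged.
\end{proof}

\section{Even excess dimension}
\label{sec:even}

We finish with the proof of Theorem~\ref{thm:even}.
Over $\kappa$, the L-groups of a smooth variety are Balmer's Witt groups, and we use two standard facts about them.
First, inverse image along a vector bundle is invertible \cite{Gille}.
Second, for $m$ even and $a$ odd, the Witt groups of $X\times\bP^{m-1}$ with coefficients in $\sO_{\bP^{m-1}}(a)$ vanish \cite{Walter}.
(For $a=-1$, the duality exchanges the two halves of the collection $\sO(-m/2),\dots,\sO(m/2-1)$.)

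Choose even integers $m,n\ge2$ with $n-m=d$.
Let $\sX=\bP^n$, and let $V=\sO^{n+1}/\sO(-1)$, a vector bundle of rank $n$.
Let $f:\sX\to\sY$ be the zero section of its total space.
Let $\sY'$ be the total space of $V^{\oplus m}\oplus\sO^{\oplus m}$, and define
\[
q(s_1,\dots,s_m,x_1,\dots,x_m)=x_1s_1+\dots+x_ms_m .
\]
Let $\sX'\subseteq\sY'$ be the locus $x_1=\dots=x_m=0$.
This gives a commutative square of smooth varieties of excess dimension $d$.
Let $\sM$ be the inverse image on $\sY$ of $\omega_f^{-1}=\sO(-1)[n]$, so that $f_*$ is defined on $\mathrm{L}_0(\sX,\sO)$.

Choose a section $s$ of $V$ whose zero scheme is a single rational point $z$.
Let $\sigma:\bP^n\to\sY'$ be the section with $s_1=s$, $x_1=1$, and all other coordinates zero.
By homotopy invariance, $\sigma^*$ is invertible on Witt groups.

\emph{The class $q^*f_*(1)$ is nonzero.}
Since $q\sigma=s$, base change shows that $\sigma^*q^*f_*(1)$ is the direct image of a form of rank one on $z$.
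As $n$ is even, $\sO(-1)[n]$ differs from $\omega_{\bP^n/\kappa}=\sO(-n-1)[n]$ by the square of a line bundle.
We may therefore twist and take the direct image to $\Spec(\kappa)$.
The result is a form of rank one, which is nonzero in the Witt group of $\kappa$.

\emph{The map $f'_*$ is zero.}
The section $\sigma$ does not meet $\sX'$, so $\sigma^*f'_*=0$.

\emph{The map $\rho_*$ is zero.}
By the description in the proof of Lemma~\ref{lem:adic}, $\sR$ is the derived zero locus of $T_1s_1+\dots+T_ms_m$ in $\Bl_{\sX'}(\sY')$, where the $T_l$ are the homogeneous coordinates on $\bP^{m-1}$.
The blow-up is a vector bundle over $\bP^n\times\bP^{m-1}$, and this equation is a surjective linear map from it onto $V\boxtimes\sO(1)$.
So $\sR$ is also a vector bundle over $\bP^n\times\bP^{m-1}$, and $\sO_\sR(1)$ is the inverse image of $\sO_{\bP^{m-1}}(1)$.
By the first assertion of Theorem~\ref{thm:residual}, the source of $\rho_*$ is $\mathrm{L}_0(\sR,\sO_\sR(d+1))$.
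This group vanishes, since $m$ is even and $d+1$ is odd.
\qed

\end{document}
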